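\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{table}{section}
\numberwithin{equation}{section}

\newcommand{\A}{\mathrm{A}} \newcommand{\Sy}{\mathrm{S}} \newcommand{\G}{\mathrm{G}}
\newcommand{\M}{\mathrm{M}} \newcommand{\N}{\mathrm{N}} \newcommand{\Pa}{\mathrm{P}}
\newcommand{\Aut}{\mathrm{Aut}} \newcommand{\Out}{\mathrm{Out}} \newcommand{\End}{\mathrm{End}}
\newcommand{\GL}{\mathrm{GL}} \newcommand{\SL}{\mathrm{SL}} \newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\GU}{\mathrm{GU}} \newcommand{\SU}{\mathrm{SU}} \newcommand{\PSU}{\mathrm{PSU}}
\newcommand{\Sp}{\mathrm{Sp}} \newcommand{\PSp}{\mathrm{PSp}} \newcommand{\GO}{\mathrm{O}}
\newcommand{\POm}{\mathrm{P\Omega}} \newcommand{\GaL}{\mathrm{\Gamma L}}
\newcommand{\GaSp}{\mathrm{\Gamma Sp}} \newcommand{\GaO}{\mathrm{\Gamma O}} \newcommand{\GaU}{\mathrm{\Gamma U}}
\newcommand{\Co}{\mathrm{Co}} \newcommand{\Suz}{\mathrm{Suz}} \newcommand{\Tr}{\mathrm{Tr}}
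\newcommand{\F}{\mathbb{F}} \newcommand{\bfO}{\mathbf{O}} \newcommand{\Cen}{\mathbf{C}} \newcommand{\Nor}{\mathbf{N}}
\newcommand{\res}{^{(\infty)}} \newcommand{\lh}{\hat{~}}
\renewcommand{\le}{\leqslant} \renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem*{remark}{Remark}

\begin{document}

\title[Orthogonal groups of plus type]{A short proof of the factorization theorem for orthogonal groups of plus type}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Li, Wang and Xia classified the factorizations of almost simple orthogonal groups of plus type in which each factor has one nonsolvable composition factor. We derive their theorem, for all dimensions and fields and without machine computation, from the maximal factorizations and Hering's theorem. Along the way we remove some non-examples from their table.
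\end{abstract}

\maketitle

\section{Introduction}

Subgroups $H$ and $K$ of a finite group $G$ are the \emph{factors} of a \emph{factorization} if $G=HK$. We are concerned with \emph{almost simple} $G$, so that $L\le G\le\Aut(L)$ for a nonabelian simple group $L$, and with \emph{core-free} factors, that is, factors not containing $L$. The underlying question is due to Wielandt~\cite{W}.

\begin{problem}
Describe all factorizations of the finite almost simple groups.
\end{problem}

Liebeck, Praeger and Saxl~\cite{LPS} found the factorizations with maximal factors and settled the alternating groups. The exceptional groups were treated in~\cite{HLS} and the sporadic groups in~\cite{Giu}. After~\cite{BL,LX19,LX22}, what remained was the case of a classical group with factors having one nonsolvable composition factor each.

For orthogonal groups of plus type, this case was done by Li, Wang and Xia~\cite{LWX}. Their proof starts from a previously obtained list of the possible solvable residuals $H\res$ and $K\res$. It uses the classifications for four other families of classical groups, computes $H\cap K$ example by example, and relies on \textsc{Magma} for several groups of dimension $8$. Guralnick, Li, Wang and Xia~\cite{GLWX} have since treated all classical groups together, again by recursion through the families and calculation of intersections. They also determine the unipotent subgroups in part~(b) below, which goes beyond our subject.

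We give a direct proof of the theorem of~\cite{LWX}. Taken word for word that theorem is false, because its table admits some non-examples; see part~(V) of the Remark below. With these removed, we prove all of it.

Following~\cite{LWX}, we say that $(H,K)$ \emph{tightly contains} $(X,Y)$ if $H\ge X$, $K\ge Y$, $H\res=X\res$ and $K\res=Y\res$. Write $q=p^f$ with $p$ prime, let $R=q^{m(m-1)/2}$ be the unipotent radical of the parabolic subgroup $\Pa_m$, and consider the following natural subgroups of $\SL_m(q)$:
\begin{equation}\label{EqS}
\begin{gathered}
\SL_a(q^b),\ \ \Sp_a(q^b)'\ \ (m=ab),\qquad \G_2(q^b)'\ \ (m=6b,\ q\text{ even}),\\
\SL_2(13)\ \ (m=6,\ q=3).
\end{gathered}
\end{equation}

\begin{theorem}\label{Main}
Let $L=\POm_{2m}^+(q)$ with $m\ge4$, and let $L\le G\le\Aut(L)$. Let $H$ and $K$ be core-free subgroups of $G$, each with exactly one nonsolvable composition factor. Then $G=HK$ if and only if $G/L=(HL/L)(KL/L)$ and, up to interchanging $H$ and $K$ and applying an automorphism of $L$ to both, one of the following holds.
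\begin{enumerate}[{\rm(a)}]
\item $(H,K)$ tightly contains a pair $(X,Y)$ from Table~$\ref{Tab}$.
\item $K\res=\Omega_{2m-1}(q)\le\N_1$, $H\res=\lh(P.S)\le\Pa_m$ with $P<R$ and $S$ as in~\eqref{EqS}, and $HK\supseteq R$.
\item $m=4$ and $q$ is even. There are a triality $\tau$ and a subgroup $A=A_0\times O$ of $G$, with $\Sp_6(q)\le A_0\le\GaSp_6(q)$ and $|O|\le2$, such that $(A^\tau)\res\le K\le A^\tau$ and $H\le M:=\Pa_1[A_0]\times O$. Moreover, $HK\supseteq\bfO_2(M)$, and $H\bfO_2(M)/\bfO_2(M)$ contains a field-extension subgroup $\Sp_2(q^2)$ of $\Sp_4(q)$.
\end{enumerate}
\end{theorem}

\begin{table}[htbp]
\caption{The pairs $(X,Y)$, numbered as in~\cite{LWX}}\label{Tab}
\footnotesize
\begin{tabular}{|l|l|p{6.6cm}|l|}
\hline
Row & $Z=\langle L,X,Y\rangle$ & $X$ & $Y$\\
\hline
1 & $\POm_{2m}^+(q)$ & $\lh(R{:}S)$ with $S$ in the first line of~\eqref{EqS}; $\lh\SL_m(q)$; $\lh\SU_m(q)$, $\PSp_m(q)$ ($m$ even) & $\Omega_{2m-1}(q)$\\
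2, 3 & $\Omega_{2m}^+(q).f$ & $\Omega_m^+(q^2).2f$, $\SL_{m/2}(q^2).2f$; $\Sp_{m/2}(q^2).2f$, $\Sp_{m/2}(q^2).4f$, $\SU_{m/2}(q^2).4f$ ($m/2$ even) & $\GaSp_{2m-2}(q)$\\
4 & $\POm_8^+(q)$ & $\Omega_8^-(q^{1/2})$, $\Omega_7(q)$, $\Omega_6^\pm(q)$, $\Omega_5(q)$; $q^5{:}\Omega_5(q)$, $q^4{:}\Omega_4^-(q)$ ($q$ odd) & $\Omega_7(q)$\\
5 & $\Omega_{12}^+(q)$ & $\G_2(q)$ ($q$ even) & $\Sp_{10}(q)$\\
6 & $\POm_{16}^+(q)$ & $\Omega_9(q)$ & $\Omega_{15}(q)$\\
\hline
7 & $\POm_{2m}^+(q)$ & $\lh(R{:}\SL_m(q))$ & $\Omega_{2m-2}^-(q)$\\
8 & $\Omega_{2m}^+(2).c$ & $\SL_m(2).2$, where $c=\gcd(2,m-1)$ & $\Omega_{2m-2}^-(2).c$\\
9 & $\Omega_{2m}^+(2)$ & $\SL_m(2)$ & $\Omega_{2m-2}^-(2).2$\\
10 & $\Omega_{2m}^+(4).2$ & $\SL_m(4).2$ & $\Omega_{2m-2}^-(4).4$\\
\hline
11 & $\POm_{2m}^+(q)$ & $q^{2m-2}{:}\Omega_{2m-2}^+(q)$ & $\lh\SU_m(q)$\\
12 & $\Omega_{2m}^+(2)$ & $\Omega_{2m-2}^+(2)$ & $\SU_m(2).2$\\
13 & $\Omega_{2m}^+(2)$ & $\Omega_{2m-2}^+(2).2$ & $\SU_m(2)$\\
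14 & $\Omega_{2m}^+(4).2$ & $\Omega_{2m-2}^+(4).2$ & $\SU_m(4).4$\\
\hline
15 & $\Omega_8^+(2)$ & $\Sy_5$, $\A_5{:}4$, $2^4{:}\A_5$, $\A_6$, $2^5{:}\A_6$, $\A_7$, $2^6{:}\A_7$, $\A_8$, $\A_9$ & $\Sp_6(2)$\\
16 & $\Omega_8^+(2)$ & $2^6{:}\A_7$, $\A_8$, $\A_9$ & $\SU_4(2)$\\
17 & $\Omega_8^+(2)$ & $\A_8$ & $\SU_4(2).2$\\
18 & $\Omega_8^+(2)$ & $2^4{:}\A_5$, $2^5{:}\A_6$, $2^6{:}\A_7$, $\A_8$, $2^6{:}\A_8$ & $\A_9$\\
19 & $\POm_8^+(3)$ & $3^4{:}\Sy_5$, $3^4{:}(4\times\A_5)$, $(3^5{:}2^4){:}\A_5$, $\A_9$, $\SU_4(2)$, $\Sp_6(2)$, $\Omega_8^+(2)$ & $\Omega_7(3)$\\
20 & $\POm_8^+(3)$ & $2^6{:}\A_7$, $\A_8$, $2^6{:}\A_8$, $\A_9$, $2.\PSL_3(4)$, $\Sp_6(2)$, $\Omega_6^-(3)$ & $3^6{:}\PSL_4(3)$\\
21 & $\POm_8^+(3)$ & $3^6{:}\SL_3(3)$, $3^{3+3}{:}\SL_3(3)$, $3^{6+3}{:}\SL_3(3)$, $3^6{:}\PSL_4(3)$ & $\Omega_8^+(2)$\\
\hline
22 & $\Omega_8^+(4).2$ & $(\SL_2(16)\times5).4$, $\SL_2(16).4\times3$, $\SL_2(16).4$, $\SL_2(16).8$ & $\GaSp_6(4)$\\
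23, 24 & $\Omega_8^+(q).f$ & $\Omega_8^-(q^{1/2}).f$ & $\SU_4(q).2f$\\
25 & $\Omega_{12}^+(2)$ & $3.\PSU_4(3)$, $3.\M_{22}$ & $\Sp_{10}(2)$\\
26 & $\POm_{12}^+(3)$ & $\lh(R{:}\SL_2(13))$ & $\Omega_{11}(3)$\\
27, 28 & $\Omega_{16}^+(q).f$ & $\Omega_8^-(q).2f$, $\Sp_6(q^2).2f$, $\Omega_6^\pm(q^2).2f$, $\Sp_4(q^2).2f$ & $\GaSp_{14}(q)$\\
29, 30 & $\Omega_{24}^+(q).f$ & $\G_2(q^2).2f$, $\G_2(q^2).4f$; $3.\Suz$, $\Co_1$ ($q=2$) & $\GaSp_{22}(q)$\\
31, 32 & $\Omega_{32}^+(q).f$ & $\Sp_8(q^2).2f$ & $\GaSp_{30}(q)$\\
\hline
\end{tabular}
\end{table}

\begin{remark}
The statement is to be read as follows, with the notation of Section~\ref{SecNot}. A hat denotes the image modulo scalars.
\begin{enumerate}[{\rm(I)}]
\item In a doubled row $q=2,4$ respectively, except that $q=4,16$ in rows~23 and~24. In rows~2, 3 and~11--14, $m$ is even.
\item Where $Y\res=\Omega_{2m-1}(q)$, the group $Y$ is the stabilizer in $Z$ of a vector of norm one. In rows~1 and~5 the groups $\SL_m(q)$, $\Sp_m(q)$ and $\G_2(q)$ lie in $T$. In rows~4 and~6, $X$ is a spin group or a natural subgroup of the spin group $\Omega_7(q)$. Rows~8--10, 12--14, 23 and~24 are described in Lemmas~\ref{LemFrames} and~\ref{LemOct}.
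\item In rows~2, 3, 22 and~27--32, $X$ lies in $\Gamma_\sharp$ and induces all of $\Aut(\F_{q^2})$. Its residual is $\Omega(V_\sharp)$ or acts on $V_\sharp$ as in rows~1 and~4--6. Row~29 also includes $\Co_1$ and its subgroups $3.\Suz$ and $\G_2(4).2$.
\item As in~\cite{LWX}, rows~15--21 consist of those subgroups of the displayed shapes for which $Z=XY$. The class numbers and intersections recorded in the lemmas of~\cite{LWX} are not part of the theorem, and we do not need them.
\item We depart from the wording of~\cite{LWX} in three places.
\begin{itemize}
\item Rows~27 and~28 there also include a subgroup $\Sp_4(q^2).2f$ of the spin group $\Sp_8(q)$ \cite[Lemma~7.8(c)]{LWX}. It gives no factorization (Lemma~\ref{LemFalse}).
\item The group $\Omega_5(q)$ in row~4 must be a natural subgroup, not an arbitrary isomorphic copy. See the remark after Lemma~\ref{LemFalse}.
\item In part~(c) we specify that ``field-extension'' refers to the action of $\Sp_4(q)$ on its $4$-dimensional composition factors in the spin module.
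\end{itemize}
None of these weakens the ``only if'' assertion. We claim no priority for the corrections.
\end{enumerate}
\end{remark}

The proof has three ingredients. First, the rows peculiar to $q=2$ and $q=4$ in arbitrary dimension are governed by one invariant, an element of trace one in $\F_{q^2}$, on which field automorphisms must act transitively. An analogous invariant in the octonions gives rows~23 and~24. Second, one lemma disposes of all reducible, imprimitive and tensor product subgroups at once. Third, $\POm_8^+(3)$ is largely reduced to its subgroup $\Omega_8^+(2)$, which can be done by hand. From other families of groups we need only their maximal factorizations.

Several of the ideas have precedents. The role of $q=2,4$ is familiar from the antiflag transitive groups of Cameron and Kantor~\cite{CK}, and trace-one elements occur in the individual calculations of~\cite{LPS,LWX}. The use of primitive prime divisors follows~\cite{LPS}. Lemma~\ref{LemSphere} is a form of the classification of subgroups transitive on nonsingular points in~\cite[Lemma~4.5]{LPS10} and~\cite{GGP}; we prove it rather than quote it. The maximal factorizations behind rows~23 and~24 were discovered, by computer, in~\cite{GGS}.

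\section{Preliminaries}

Let $S$ be a nonabelian simple group. As in~\cite{LWX}, subgroups $H,K\le\Aut(S)$ form a \emph{factor pair} if $HK\supseteq S$. In that case $HK=HSK$. Hence, for $G\ge\langle H,K,S\rangle$, we have $G=HK$ if and only if $(H,K)$ is a factor pair and $G/S=(HS/S)(KS/S)$. If $x,y\in S$ and $xy^{-1}=hk$ with $h\in H$ and $k\in K$, then $(H^x,K^y)=(H,K)^{ky}$. So the members of a factor pair may be conjugated separately.

Suppose that $G=AB$ has socle $S$, with $A$ and $B$ maximal and core-free. We then call $A\cap S$ and $B\cap S$ \emph{maximal factors} of $S$, and \emph{partners} of each other. Part~(a) of the next lemma is from~\cite[Lemma~2]{LPS96}.

\begin{lemma}\label{LemRed}
\begin{enumerate}[{\rm(a)}]
\item Let $(H,K)$ be a factor pair of $S$, neither member containing $S$. Put $G_1=HS\cap KS$, $H_1=H\cap G_1$ and $K_1=K\cap G_1$. Then $H_1$ and $K_1$ have the same residuals as $H$ and $K$, and $G_1=H_1K_1=H_1S=K_1S$. In particular, every maximal subgroup of $G_1$ containing $H_1$ or $K_1$ is core-free.
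\item Suppose that $S\not\le H\le\Aut(S)$ and that $HS$ acts on a set of size at least two, with $H$ and $S$ both transitive. Then $H$ normalizes a maximal factor that contains $H\cap S$ and has a partner containing a point stabilizer of $S$.
\item Let $G=HK$ be almost simple with $H$ core-free. Suppose that $K\le B\le G$, where $B\res$ is quasisimple and is not contained in $K$. Then the image of $K\cap B\res$ in the simple quotient of $B\res$ lies in a maximal factor.
\end{enumerate}
\end{lemma}

\begin{proof}
If $hk\in S$, then $h,k\in G_1$. Thus $H_1K_1\supseteq S$, and (a) follows from the modular law and the solvability of $\Out(S)$. For (b), apply (a) with $K$ a point stabilizer in $HS$. In (c) we have $B=(H\cap B)K$. If $H$ contained $B\res$, it would contain the normal closure of $B\res$ in $G=BH$. So (a) applies to the groups induced by $H\cap B$ and $K$ on the simple quotient.
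\end{proof}

We now state the results to be quoted. The notation for subgroups is that of~\cite{LPS}. By the \emph{spin groups} we mean $\Omega_7(q)$ and $\Omega_8^-(q^{1/2})$ for $m=4$, and $\Omega_9(q)$ for $m=8$, in their irreducible spin representations.

\begin{theorem}[{\cite[Theorem~A]{LPS}, \cite[Section~2]{GGS}}]\label{ThmMax}
Up to $\Aut(L)$, two partners in $L=\POm_{2m}^+(q)$ have types as follows.
\begin{enumerate}[{\rm(a)}]
\item $\N_1$ with $\Pa_m$, $\GL_m(q)$, $\GU_m(q)$, $\Sp_2(q)\otimes\Sp_m(q)$, $\GO_m^+(q^2)$ $(q=2,4)$ or a spin group; or $\N_1$ with $\A_9$, $\Omega_8^+(2)$ or $\Co_1$, where $(m,q)=(4,2)$, $(4,3)$ or $(12,2)$ respectively.
\item $\N_2^-$ with $\Pa_m$ or $\GL_m(q)$, or with the spin group $\Omega_8^-(q^{1/2})$ $(m=4$, $q=4,16)$.
\item $\GU_m(q)$ with $\Pa_1$ or $\N_2^+$.
\item For $(m,q)=(4,2)$, $\A_9$ with $\Pa_1$ or $\GU_4(2)$. For $(m,q)=(4,3)$, $\Omega_8^+(2)$ with $\Pa_1$ or $\Pa_{3,4}$, and $2^6{:}\A_8$ with $\Pa_1$.
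\end{enumerate}
The type $\GU_m(q)$ occurs only for even $m$.
\end{theorem}

For $m=4$, triality carries $\Pa_4$, $\GL_4(q)$, $\GU_4(q)$ and the spin group $\Omega_7(q)$ to $\Pa_1$, $\N_2^+$, $\N_2^-$ and $\N_1$. We have omitted those triality images of a partner that are intransitive on the relevant subspaces because they preserve a subspace, an orthogonal decomposition or a subfield structure.

\begin{theorem}[{\cite[Theorems~A and~C]{LPS}}]\label{ThmOther}
\begin{enumerate}[{\rm(a)}]
\item In $\PSL_n(q)$, where $n\ge4$ and $(n,q)\ne(4,2)$, no maximal factor with a nonsolvable partner contains the stabilizer of a decomposition into subspaces of dimensions $2$ and $n-2$. The partners of $\PSp_4(q)$ in $\PSL_4(q)$ fix a point, a hyperplane or an antiflag. For $q>2$, $\Pa_2$ is not a maximal factor of $\PSL_4(q)$.
\item In $\PSU_n(q)$ with $n\ge4$ even, the partners of $\N_1$ have type $\Pa_{n/2}$, $\Sp_n(q)$ or $\GL_{n/2}(q^2)$, or are $\PSU_4(3).2$ or $\M_{22}$ in $\PSU_6(2)$, or $\Suz$ in $\PSU_{12}(2)$. For $q\ge4$ the only other maximal factor is $\N_1$ itself. The subgroup $\Pa_1$ is a maximal factor only in $\PSU_4(3)$, with partner $\PSL_3(4)$.
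\item The maximal factors of $\Omega_{2n+1}(q)$, $n\ge3$, are among the following:
\begin{itemize}
\item $\Pa_1$, $\Pa_n$ and $\N_1^\pm$, where $\N_1^\pm=\GO_{2n}^\pm(q)$ if $q$ is even;
\item for $q$ even, $\Sp_2(q)\times\Sp_{2n-2}(q)$, $\Sp_{2a}(q^b).b$ $(ab=n$, $b$ prime$)$, $\Sp_n(q)\wr2$ and $\Sp_{2n}(q^{1/2})$;
\item $\G_2(q)$ and $\N_2^\pm$ for $n=3$; groups with socle $\PSp_6(q)$ for $n=6$ and $\mathrm{F}_4(q)$ for $n=12$;
\item $\Sy_9$, $\Sp_6(2)$ and $2^6{:}\A_7$ in $\Omega_7(3)$; $\Sy_{10}$ and $\PSL_2(17)$ in $\Sp_8(2)$.
\end{itemize}
\item The maximal factors of $\POm_{2n}^-(q)$, $n\ge4$, have type $\N_1$ or $\GO_n^-(q^2)$ $(q=2,4)$ if $n$ is even. They have type $\Pa_1$, $\N_1$, $\N_2^+$, $\GU_n(q)$ or $\A_{12}$ $(n=5$, $q=2)$ if $n$ is odd.
\item A maximal factor of $\PSU_4(3)$ or $\M_{22}$ of order divisible by $7$ is $\PSU_3(3)$ or $\PSL_3(4)$. A maximal factor of $\Suz$ or $\Co_1$ of order divisible by $13$ has a characteristic subgroup $\G_2(4)$ or $3.\Suz$.
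\end{enumerate}
\end{theorem}

We also use the following existence statements from~\cite{LPS,Giu}.

\begin{theorem}\label{ThmExist}
The following groups are transitive on the vectors of norm one: the spin groups, the subgroups $3.\PSU_4(3)$ and $3.\M_{22}$ of $\SU_6(2)$, the subgroup $3.\Suz$ of $\SU_{12}(2)$, and $\Co_1<\Omega_{24}^+(2)$ together with its subgroups $3.\Suz$ and $\G_2(4).2$. Also, $\Omega_8^+(2)<\POm_8^+(3)$ is transitive on singular points, and $\PSL_3(4)<\PSU_4(3)$ is transitive on isotropic points.
\end{theorem}

\begin{theorem}[Hering; see~{\cite[Appendix~1]{Lie}}]\label{ThmHer}
Let $m\ge4$, and suppose that a subgroup of $\GaL_m(q)$ is transitive on nonzero vectors. Then it lies in $\GaL_1(q^m)$, or it is solvable and $(m,q)=(4,3)$, or its residual is one of the following: a group in~\eqref{EqS}; $\A_7$ with $(m,q)=(4,2)$; $\SL_2(5)<\SL_2(9)$ or $2^{1+4}.\A_5<\Sp_4(3)$ with $(m,q)=(4,3)$. The nontrivial groups in~\eqref{EqS} and the groups $\A_7$ and $2^{1+4}.\A_5$ are themselves transitive.
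\end{theorem}

\begin{theorem}[\cite{Bell,JP}]\label{ThmH1}
The first cohomology vanishes for $\SL_m(q)$ on the exterior square of its natural module $(m\ge5)$, for $\SL_3(3)$ on its natural module, and for $\Omega_{2n}^+(q)$ on its natural module $(n\ge3)$. The one exception is $\Omega_6^+(2)$, where it has order~$2$.
\end{theorem}

Maximal subgroups and degrees of representations of individual small groups are taken from~\cite{Atlas,BHR,JLPW}. For $k\ge3$ and $(q,k)\ne(2,6)$, let $r_k$ be a prime dividing $p^{fk}-1$ but no smaller $p^i-1$, except that $r_3=7$ when $q=4$. Such a prime exists by Zsigmondy's theorem, and it does not divide $|\Out(L)|$.

\section{Notation}\label{SecNot}

Let $V$ be the natural $2m$-dimensional module for $\Omega=\Omega_{2m}^+(q)$, with quadratic form $Q$ and polar form $\beta$. \emph{Points} and \emph{lines} are subspaces of dimension $1$ and $2$. Fix a decomposition $V=U\oplus W$ into totally singular subspaces, and dual bases of $U$ and $W$. Let $\gamma$ exchange the two bases, and let $\phi$ raise coordinates to the $p$th power. The subgroup $T=\SL_m(q)$ stabilizes $U$ and $W$. The group $R$ centralizes $U$ and $V/U$, and is identified with the space of alternating forms on $V/U$. Put
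\[
\Gamma=\GO(V){:}\langle\phi\rangle,\qquad \Sigma=\{x\in V\mid Q(x)=1\},\qquad |\Sigma|=q^{m-1}(q^m-1),
\]
and fix $v\in\Sigma$. For even $q$ we identify $\Gamma$ with $\mathrm{P}\GaO(V)$. A \emph{fibre} is a set $\Sigma\cap(U+w)$ with $w\notin U$; it has $q^{m-1}$ elements.

For even $m$ there are two ways to regard $V$ as a space over $\F_{q^2}$. In the first, $Q(x)=\kappa(x,x)$ for a Hermitian form $\kappa$, and we call a subgroup of the normalizer of $\SU_m(q)$ \emph{unitary}. In the second, $Q=\Tr\circ Q_\sharp$ for a quadratic form $Q_\sharp$ over $\F_{q^2}$. We then denote the space by $V_\sharp$, and the normalizer of $\F_{q^2}$ in $\Gamma$ by $\Gamma_\sharp$. Both normalizers preserve each family of maximal totally singular subspaces, since $\F_{q^2}$-subspaces meet in even $\F_q$-dimension. So for even $q$ they lie in $\Omega\langle\phi\rangle$.

For a proper extension $F$ of $\F_q$, let $\Lambda$ be the set of elements of $F$ of trace one.

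\begin{lemma}\label{LemTrace}
A subgroup of $\Aut(F)$ is transitive on $\Lambda$ if and only if $F=\F_{q^2}$, $q\in\{2,4\}$, and the subgroup is $\Aut(F)$. It is then regular.
\end{lemma}

\begin{proof}
If $|F|=q^b$, transitivity requires $q^{b-1}\le bf$. This forces $b=2$ and $q=2f$. In these two cases $\Lambda$ is the set of roots of $x^q+x+1$, which is irreducible over $\F_2$.
\end{proof}

Let $E$ be a nondegenerate line. A \emph{frame} is a linear isometry $\iota\colon E\to V$. The group $\Omega$ is transitive on frames, and the stabilizer of the inclusion is $\Omega(E^\perp)$. Suppose that $H,K\le\GaO(V)$, and that $K$ stabilizes $E$ and contains $\Omega(E^\perp)$. The group
\[
J=\{(h,k)\in H\times K\mid h\Omega=k\Omega\}
\]
acts on frames by $\iota\mapsto k^{-1}\iota h$, where maps are composed from left to right. The orbit of the inclusion consists of the restrictions to $E$ of the elements of $KH\cap\Omega$. Hence
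\begin{equation}\label{EqJ}
HK\supseteq\Omega\ \Longleftrightarrow\ J\text{ is transitive on frames}.
\end{equation}
Subgroups of $\mathrm{P}\GaO(V)$ are handled by taking full preimages.

\section{Infinite families of $(X,Y)$ in Table~\ref{Tab}}

\begin{lemma}\label{LemR}
The group $R$ is transitive on the isometries from a given quadratic space $E$ into $V$ that induce a given injection $E\to V/U$. In particular, $R$ is transitive on each fibre. If $m=4$, then the subgroup $R_0=[R,\SL_2(q^2)]$, of order $q^4$, is also transitive on each fibre.
\end{lemma}

\begin{proof}
Two such isometries $\iota$ and $\iota'$ differ by a map $d\colon E\to U$ with $\beta(xd,x\iota)=0$ for all $x$. Thus $d$ is a bilinear form on $E\times V/U$ that is alternating on $E$, and it extends to an alternating form on $V/U$.

For $m=4$, the group $R_0{:}\SL_2(q^2)$ is the residual of the stabilizer of $U$ in $\SU_4(q)$. The stabilizer in $R_0$ of a vector outside $U$ is a group of $q$ unitary transvections. So the orbit of that vector has length $q^3$.
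\end{proof}

\begin{lemma}\label{LemEasy}
The pairs in rows~\emph{1, 4--7, 11} and~\emph{26} are factor pairs.
\end{lemma}

\begin{proof}
Except in rows~7 and~11, we must show that $X$ is transitive on $\Sigma$. For $R{:}S$ and for $q^4{:}\Omega_4^-(q)=R_0{:}\SL_2(q^2)$, use Lemma~\ref{LemR}. For $\SU_m(q)$ use Witt's theorem, and for the spin groups use Theorem~\ref{ThmExist}.

Next, $\Sigma$ is the set of pairs consisting of a vector of $U$ and a linear form with value $1$ on it. Clearly $\SL_m(q)$ and $\Sp_m(q)$ are transitive on these pairs. So is $\G_2(q)$: it is transitive on nonzero vectors, and the unipotent radical of a point stabilizer is transitive on the $q^5$ points not perpendicular to that point. In the spin representation, $\Omega_6^+(q)$, $\Omega_6^-(q)$ and $\Omega_5(q)$ act as $T$, $\SU_4(q)$ and $\Sp_4(q)<T$. This completes row~4.

An anisotropic line meets $U$ trivially, so $R{:}T$ is transitive on its frames by Lemma~\ref{LemR}. This is row~7. Row~11 holds because $\SU_m(q)$ is transitive on nonzero singular vectors.
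\end{proof}

\begin{lemma}\label{LemExt}
Let $Q=\Tr\circ Q_\sharp$ for a quadratic form $Q_\sharp$ over a proper extension $F$ of $\F_q$, and let $H\le\Gamma$ normalize $F$. Then $H$ is transitive on $\Sigma$ if and only if $F=\F_{q^2}$, $q\in\{2,4\}$, $H$ induces $\Aut(F)$, and the $F$-linear subgroup of $H$ is transitive on $\{x\mid Q_\sharp(x)=1\}$.
\end{lemma}

\begin{proof}
A quadratic form over $F$ is determined by its trace. So an element $h\in H$ inducing $\rho\in\Aut(F)$ satisfies $Q_\sharp(x^h)=Q_\sharp(x)^\rho$. Thus $Q_\sharp$ maps $\Sigma$ equivariantly onto $\Lambda$, and Lemma~\ref{LemTrace} applies. In characteristic $2$, the scalars of $F$ permute the sets $\{x\mid Q_\sharp(x)=\lambda\}$, $\lambda\ne0$, transitively.
\end{proof}

Lemma~\ref{LemExt}, together with the proof of Lemma~\ref{LemEasy} over $\F_{q^2}$, gives all the pairs in rows~2, 3, 22 and~27--32 that lie in $\Gamma_\sharp$. No other extension of these groups $X\res$ can be a factor. Indeed, $\F_{q^2}$ is the set of self-adjoint central elements of $\End_{X\res}(V)$, so the normalizer of $X\res$ lies in $\Gamma_\sharp$.

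\begin{lemma}\label{LemFrames}
Let $K\le\GaO(V)$ stabilize a nondegenerate line $E$ and contain $\Omega(E^\perp)$.
\begin{enumerate}[{\rm(a)}]
\item Suppose that $E$ is anisotropic and that $H$ contains and normalizes $T$. Then $HK\supseteq\Omega$ if and only if $(H,K)$ tightly contains a pair in rows~\emph{8--10}.
\item Suppose that $E$ is hyperbolic, $m$ is even, and $H$ contains and normalizes $\SU_m(q)$. Then $HK\supseteq\Omega$ if and only if $(K,H)$ tightly contains a pair in rows~\emph{12--14}.
\end{enumerate}
\end{lemma}

\begin{proof}
We attach an element $\lambda\in\Lambda\subset\F_{q^2}$ to each frame $\iota$.

In (a), identify $E$ with $\F_{q^2}$ and $Q|_E$ with the norm. Write $\iota=\iota_U+\iota_W$. The bilinear form $\beta(x\iota_U,y\iota_W)$ has value $x^{q+1}$ at $(x,x)$, so it equals $\Tr(\lambda xy^q)$ for a unique $\lambda\in\Lambda$. It is nondegenerate, and hence $U=E\iota_U\oplus(U\cap(E\iota_W)^\perp)$. Since $m>2$, the group $T$ is transitive on the frames with a given $\lambda$. An element $k\in K$ acts on $E$ as $x\mapsto\alpha x^\rho$ with $\rho\in\Aut(\F_{q^2})$. Then $(h,k)\in J$ changes $\lambda$ to $\lambda^\rho$ or $\lambda^{q\rho}$, according as $h$ fixes or swaps $U$ and $W$.

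In (b), let $e,e'$ be a hyperbolic pair in $E$, and put $\lambda=\kappa(e\iota,e'\iota)$. By Witt's theorem, $\SU_m(q)$ is transitive on the frames with a given $\lambda$. If $h$ induces $\rho$ on $\F_{q^2}$, then $(h,k)\in J$ changes $\lambda$ to $\lambda^\rho$ or $\lambda^{q\rho}$, according as $k$ fixes or swaps $\langle e\rangle$ and $\langle e'\rangle$.

In both cases every $\lambda\in\Lambda$ occurs. So $J$ acts on $\Lambda$ through a homomorphism to $\Aut(\F_{q^2})$ that lifts its action on $\F_q$. By~\eqref{EqJ} and Lemma~\ref{LemTrace}, $HK\supseteq\Omega$ if and only if $q\in\{2,4\}$ and some $(h,k)\in J$ maps to a generator. We may take $(h,k)$ to be a $2$-element of $\Gamma\times\Gamma$. The rows are obtained by adjoining $h$ and $k$ to the residuals, as follows.

Let $q=2$. In (a), either $h\in T\gamma$ and $k$ is trivial on $E$ (row~8), or $h\in T$ and $k\in\Omega$ induces a reflection on $E$ (row~9). In (b) we have $h,k\in\Omega$. Either $h$ is not $\F_4$-linear and $k$ is trivial on $E$ (row~12), or $h$ is $\F_4$-linear and $k$ swaps $e$ and $e'$ (row~13).

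Let $q=4$. The condition is now that $h$ and $k$ are not $\F_4$-linear. In (a), $\Nor_\Gamma(T)/T=3{:}2^2$ and $\Gamma_E/\Omega(E^\perp)=(5{:}4)\times2$. Up to conjugacy, $h\in T\phi$ or $T\phi\gamma$, and $k$ has order $4$ modulo $\Omega(E^\perp)$ (row~10). In (b), $h,k\in\Omega\phi$, and the corresponding quotients in $\Omega\langle\phi\rangle$ are $5{:}4$ and $\Sy_3\times2$. So $h$ has order $4$ modulo $\SU_m(4)$. The element $k$ has order $2$ modulo $\Omega(E^\perp)$, and may fix or swap the singular points of $E$ (row~14).
\end{proof}

\section{Sporadic cases of $(X,Y)$ in Table~\ref{Tab}}\label{SecSpor}

Row~25 and the rest of row~29 come from Theorem~\ref{ThmExist}. Rows~23 and~24 are the images under triality of the pairs in the next lemma.

\begin{lemma}\label{LemOct}
Let $m=4$ and $q=q_0^2\in\{4,16\}$. Let $H\le\Gamma$ contain and normalize the spin group $M=\Omega_8^-(q_0)$, and let $\Omega(E^\perp)\le K\le\Gamma_E$ with $E$ anisotropic. Then $HK\supseteq\Omega$ if and only if $(H,K)$ tightly contains a pair $(M.f,\,\Omega(E^\perp).2f)$ of supplements to $\Omega$ in $\Omega\langle\phi\rangle$.
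\end{lemma}

\begin{proof}
Take $V$ to be the split octonion algebra, with norm $Q$ and ring automorphism $\phi$. A group $\Sy_3$ of graph automorphisms of $\Omega$ centralizes $\phi$ and $\Aut(V)=\G_2(q)$. We may take $M=\Cen_\Omega(\sigma\phi^{f/2})$, where $\sigma$ is an involution of this $\Sy_3$ outside $\GO(V)$. Then $\Nor_\Gamma(M)=M\langle\phi\rangle$ and $M\ge\G_2(q_0)$. Since $M$ is transitive on $\Sigma$, a comparison of orders shows that $\G_2(q_0)$ is the stabilizer of $1$ in $M$.

Identify $E$ with $\F_{q^2}$, and choose $\zeta\in E$ with $\zeta^2+\zeta+\mu=0$ for some $\mu\in\F_q$ and $\zeta\notin\F_q$. Normalize frames so that $1\iota=1$, and put $u=\zeta\iota$. The $M$-orbits on frames then correspond to the $\G_2(q_0)$-orbits on the octonions $u$ of trace $1$ and norm $\mu$. Write a bar for $\phi^{f/2}$, and set
\[
c=\beta(u,\bar u)\in\F_{q_0}.
\]

We claim that $c$ determines the orbit. Write $u=a+\theta b$, where $a$ and $b$ are octonions over $\F_{q_0}$ and $\theta\in\F_q\setminus\F_{q_0}$. The $\F_{q_0}$-algebra $C$ generated by $a$ and $b$ is associative and is spanned by $1,a,b,ab$. The products of these four elements are determined by the traces and norms of $a$ and $b$ and by $\beta(a,b)$, and hence by $c$. There is no homomorphism $C\to\F_q$, since it would produce a root of $x^2+x+\mu$ in $\F_q$. Every element of $C$ has degree at most $2$, so Wedderburn's theorems make $C$ the algebra of $2\times2$ matrices. Isomorphisms between quaternion subalgebras extend to automorphisms of the octonions~\cite[Corollary~1.7.3]{SV}. This proves the claim.

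There are thus at most $q_0$ orbits. The rotations of $E$ permute them trivially, since $q+1$ is a prime greater than $q_0$. Now let $\phi$ act on $V$ while the squaring map acts on $E$. As $\zeta=\zeta^2+\mu$, this replaces $u$ by $u^\phi+\mu$, and therefore
\[
c\longmapsto c^2+\mu+\bar\mu .
\]
The element $\mu+\bar\mu$ of $\F_{q_0}$ has absolute trace $1$, so this map is a $q_0$-cycle for $q_0=2,4$. A pair $(h,k)\in J$ with $h\in M\phi^i$ acts as its $i$th power. By~\eqref{EqJ}, $HK\supseteq\Omega$ if and only if some such $i$ is odd. Finally $(\Omega\langle\phi\rangle)_E/\Omega(E^\perp)=(q+1){:}2f$, which gives the stated shapes.
\end{proof}

We next collect what is needed about $L=\Omega_8^+(2)$, of order $2^{12}\cdot3^5\cdot5^2\cdot7$. Its maximal subgroups of order divisible by $5$ form three classes of each of the shapes
\[
\Sp_6(2),\quad 2^6{:}\A_8,\quad \A_9,\quad (3\times\SU_4(2)){:}2,\quad (\A_5\times\A_5){:}2^2 .
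\]
There are three classes of elements of order $5$, permuted faithfully by $\Out(L)=\Sy_3$. A subgroup whose order has $5$-part $5$ meets exactly one of these classes, which we call its \emph{type}. Two such subgroups in a factor pair have different types. The \emph{natural} type is the class with nonzero fixed vectors. It is the type of $\N_1$, $\Pa_1$ and $\N_2^-$, and of the group $\A_9$ for which $V$ is the space of even-weight vectors of $\F_2^9$. The lists of maximal subgroups in~\cite{Atlas} give the following.
\begin{enumerate}[(E1)]
\item A proper subgroup of order divisible by $135$ is $\Sp_6(2)$ or $\A_9$, or lies in $(3\times\SU_4(2)){:}2$.
\item A proper subgroup of order divisible by $35$ is $\Sp_6(2)$ or $\A_9$, or contains $\A_7$, $\A_8$, $2^6{:}\A_7$ or $2^6{:}\A_8$ with index at most $2$. In the last four cases, if its type is natural, it stabilizes a singular point or a hyperbolic line.
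\item A subgroup of $\Sp_6(2)$ or $(3\times\SU_4(2)){:}2$ of order divisible by $320$ lies in a parabolic subgroup of $L$, or is $\A_8$, $\Sy_8$ or $\Sp_6(2)$, or has residual $\SU_4(2)$.
\end{enumerate}

\begin{lemma}\label{LemTwo}
Let $L=\Omega_8^+(2)$.
\begin{enumerate}[{\rm(a)}]
\item The subgroup $R_0{:}\SL_2(4)=2^4{:}\A_5$ of $\SU_4(2)$ is regular on the cosets of the natural $\A_9$.
\item Let $X$ be a perfect subgroup of natural type as in~\emph{(E2)}, with $X\ne\A_7$. Then $L=X\,\GaU_4(2)$. Moreover $L=X\,\SU_4(2)$, unless $X=\Omega(E^\perp)$ for a hyperbolic line $E$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The order of the subgroup is $960=|L:\A_9|$, so it suffices to show that none of its elements of prime order is conjugate into $\A_9$. Its elements of order $3$ and $5$ fix no nonzero vector, unlike those of $\A_9$. An involution $t\in\SU_4(2)$ satisfies $\kappa(x,x^t)\in\F_2$, and so $\beta(x,x^t)=0$ for all $x$. For an involution $t\in\A_9$, however, $\beta(x,x^t)=1$ when $x$ is supported on one fixed letter and one moved letter.

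(b) For $\Sp_6(2)$ and $2^6{:}\A_8$ use Lemma~\ref{LemEasy}. For $\A_9$ use (a), and for $\Omega(E^\perp)$ use Lemma~\ref{LemFrames}. The group $\A_7<\SL_4(2)$ is $2$-transitive on nonzero vectors. So $R{:}\A_7$ is transitive on the frames of an anisotropic line, and triality gives the assertion for $2^6{:}\A_7$.

By Theorem~\ref{ThmH1}, $\Pa_1$ has just one further class of subgroups $\A_8$. It is represented by the stabilizer of a letter in $\A_9$, which fixes no nonsingular vector. By (a), $\SU_4(2)\cap\A_9$ has order $27$. If this group were intransitive on the nine letters, it would contain a $3$-cycle. That element would be a unitary reflection, of determinant different from $1$. Hence $L=\A_8\,\SU_4(2)$.
\end{proof}

The last lemma of this section justifies the deletion from rows~27 and~28. It is also needed in the classification.

\begin{lemma}\label{LemFalse}
Let $m=8$ and let $q$ be even. Let $Y=\Sp_4(q^2)$ be a field-extension subgroup of the spin group $\Sp_8(q)$. Then $\Nor_\Gamma(Y)$ is intransitive on $\Sigma$.
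\end{lemma}

\begin{proof}
The spin module of $\Sp_8$ restricts to $\Sp_4\times\Sp_4$ as the tensor product of the two spin modules. Thus $V$ is the space of Hermitian tensors in $V_0\otimes V_0^{(q)}$, where $V_0$ is a symplectic $4$-space over $\F_{q^2}$, with form $b$, on which $Y$ induces $\Sp(V_0)$. The invariant quadratic form is unique up to a scalar, and is given by
\[
Q\Bigl(\sum_i x_i\otimes\bar x_i\Bigr)=\sum_{i<j}b(x_i,x_j)^{q+1}.
\]
So $\Sigma$ contains tensors of rank $2$ and tensors of rank $3$. The tensors of rank $1$ are exactly the nonzero vectors fixed by some Sylow $2$-subgroup of $Y$. Therefore $\Nor_\Gamma(Y)$ preserves rank.
\end{proof}

\begin{remark}
Let $q=3$, and take $V$ to be the $E_8$ lattice modulo $3$. The Weyl group $W(E_8)$ gives a subgroup $\Omega_8^+(2)$ of $L$ that is normalized by a triality. A triality image of $W(E_7)'=\Sp_6(2)$ therefore lies both in a spin group $\Omega_7(3)$ and in $\Omega_8^+(2)$. It permutes the $240$ roots, which form a proper subset of $\Sigma$. So its subgroup isomorphic to $\Omega_5(3)$ is intransitive on $\Sigma$ and cannot be admitted in row~4.
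\end{remark}

\section{Factorizations with a factor normalizing $\Omega_{2m-1}(q)$}

Throughout this section, $H\le\Gamma$ is transitive on $\Sigma$ and has exactly one nonsolvable composition factor, and $D=H\res$. We say that $D$ is of \emph{Hering type} if it stabilizes a totally singular $m$-space and acts on it as the residual of a semilinear group that is transitive on nonzero vectors. Transitivity on a space and on its dual are equivalent, so either may be used here.

\begin{lemma}\label{LemFour}
If $m=4$, $q\in\{2,4\}$ and $H\le\Gamma_\sharp$, then $D$ is of Hering type.
\end{lemma}

\begin{proof}
We show that $D$ is one of the two factors of $\Omega(V_\sharp)=\SL_2(q^2)\times\SL_2(q^2)$. This group has index $4f$ in $\Gamma_\sharp$. The nontrivial perfect subgroups of $\SL_2(q^2)$ are $\SL_2(q^2)$ and $\A_5$, and both are simple and self-normalizing.

Suppose that both projections of $D$ are nontrivial. Then $D$ is diagonal and $H\cap\Omega(V_\sharp)=D$, so $|H|_3=3$. An element of order $3$ in $D$ fixes a nondegenerate line of $V_\sharp$ pointwise, and hence fixes a vector of $\Sigma$. This is impossible, as $3$ divides $|\Sigma|$.

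So $D$ lies in one factor. If it is proper there, then $q=4$ and $D=\A_5$. The projection of $H\cap\Omega(V_\sharp)$ to the other factor is solvable of order divisible by $17$, so it lies in a dihedral group of order $34$. As $H$ does not swap the factors, $|H|_2\le4\cdot2\cdot4<64=|\Sigma|_2$, a contradiction.
\end{proof}

Call $H$ \emph{split} if it is reducible, or if it normalizes some $Y\le\GO(V)$ that has an $m$-dimensional composition factor on $V$ and is transitive on the nonzero vectors of that factor. In the next lemma we allow $m=3$.

\begin{lemma}\label{LemSplit}
If $H$ is split, then $D$ is of Hering type. If $H$ is reducible, then $H$ itself stabilizes a totally singular $m$-space.
\end{lemma}

\begin{proof}
Suppose that $H$ has a minimal invariant subspace $U\ne V$. Since $\Sigma$ spans $V$, neither $U$ nor $U^\perp$ meets $\Sigma$. But every nondegenerate subspace of dimension at least $2$ meets $\Sigma$. It follows first that $U\le U^\perp$, then that $U=U^\perp$, and finally that $U$ is totally singular. The group $H$ permutes the fibres transitively, so it is transitive on the nonzero vectors of $V/U$.

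Now suppose that $H$ is irreducible. By Clifford's theorem for $HY$, we have $V=U\oplus W$, where $Y$ is transitive on the nonzero vectors of each irreducible submodule. Each such submodule contains a nonzero singular vector, and so is totally singular.

\textsc{Case~1}: $U\not\cong W$. Then $H$ permutes $\{U,W\}$, and $H_U$ has at most two orbits on $\Sigma=\{u+w\mid\beta(u,w)=1\}$. Suppose that $H_U$ is intransitive on $U\setminus\{0\}$. Then the orbit of $u+w$ is determined by $u$. Applying an element that swaps $U$ and $W$, we see that it is also determined by $w$. But any two independent vectors $u,u'$ satisfy $\beta(u,w)=\beta(u',w)=1$ for some $w$. Thus there is only one orbit, a contradiction. Since $D\le H_U$, the assertion follows.

\textsc{Case~2}: $U\cong W$. Write $V=W\oplus W$ and $F=\End_Y(W)$. Then $Q(x,y)$ is a bilinear form in $x$ and $y$, and it vanishes whenever $y\in Fx$. Polarizing, we find $Q(x,y)=\Tr\,b(x,y)$ for a nondegenerate alternating $F$-bilinear form $b$. Put $n=\dim_FW$ and $k=|F|$. The group $H$ normalizes the matrix algebra $\End_Y(V)$, so it preserves the decomposition $V=F^2\otimes_FW$. If $n=2$, then Lemmas~\ref{LemExt} and~\ref{LemFour} apply. Assume $n\ge4$.

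Let $H_2$ be the preimage in $\GaL(W)$ of the projective group that $H$ induces on $W$. Every hyperbolic line of $(W,b)$ is spanned by some $(x,y)\in\Sigma$, so $H_2$ is transitive on these lines. We deduce transitivity on points by a form of Block's lemma. Let $\mathcal O$ be an orbit on points, meeting each hyperbolic line in $c$ points. In a $3$-space $\pi$ with radical $z$, the $k$ hyperbolic lines through a point $x\ne z$ partition the points off the line $xz$. Hence
\[
kc=k\,|\mathcal O\cap\{x\}|+|\mathcal O\cap(\pi\setminus xz)|.
\]
So membership of $x$ in $\mathcal O$ depends only on the line $xz$. Any two perpendicular points arise in this way, with $z$ a third point on their line. They therefore lie in the same orbit, and as the perpendicularity graph is connected, $H_2$ is transitive on $W\setminus\{0\}$.

If $D$ acts trivially on the projective line over $F^2$, then $D$ stabilizes $U$ and acts on it as $H_2\res$, as required. Otherwise $k\ge4$, and the nonsolvable composition factor of $H$ is involved in $\PSL_2(k)$. By Theorem~\ref{ThmHer}, this forces $H_2\le\GaL_1(k^n)$. But the number of hyperbolic lines is divisible by $k^{n-2}$, which exceeds $|\GaL_1(k^n)|_p$. This is a contradiction.
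\end{proof}

If $H$ is irreducible and normalizes $Y$, then the composition factors of $Y$ on $V$ have a common dimension dividing $2m$. For each group $Y$ below, the nontrivial irreducible $\F_qY$-modules of such a dimension are natural $m$-dimensional modules, on whose nonzero vectors $Y$ is transitive~\cite{JLPW}. So $H$ is split whenever it normalizes one of these groups.
\begin{equation}\label{EqY}
\begin{array}{c|cccc}
(m,q)&(4,2)&(4,3)&(6,2)&(12,2)\\\hline
Y&\A_6,\ \A_7,\ \A_8&\PSp_4(3),\ \Sp_4(3)&\PSU_3(3),\ \PSL_3(4),\ \SL_3(4)&\G_2(4)
\end{array}
\end{equation}

\begin{lemma}\label{LemSphere}
If $D\ne\Omega$, then one of the following holds.
\begin{enumerate}[{\rm(a)}]
\item $D$ is of Hering type.
\item $D$ is transitive on $\Sigma$. It is $\SU_m(q)$, a spin group, $3.\PSU_4(3)$, $3.\M_{22}$, $3.\Suz$ or $\Co_1$; or $\A_9$ with $(m,q)=(4,2)$; or a double cover of $\A_9$, $\Sp_6(2)$ or $\Omega_8^+(2)$ with $(m,q)=(4,3)$.
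\item $q\in\{2,4\}$, $H\le\Gamma_\sharp$, and $D$ is $\Omega(V_\sharp)$, $\SU_{m/2}(q^2)$ or a spin group on $V_\sharp$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on $m$. By Lemma~\ref{LemSplit}, we may assume that $H$ is not split.

\textsc{Case~1}: $H\le\Gamma_\sharp$. By Lemma~\ref{LemExt}, $q\in\{2,4\}$, and $H_1=H\cap\GO(V_\sharp)$ is transitive on the vectors of norm one in $V_\sharp$. For $m=4$, apply Lemma~\ref{LemFour}. For $m=6$, the Klein correspondence and Theorem~\ref{ThmOther}(a) show that $H_1$ contains $\Omega(V_\sharp)$ or is split on $V_\sharp$. For $m\ge8$, apply induction to $H_1$. Alternative~(c) cannot hold for $H_1$, by Lemma~\ref{LemExt}, because $H_1$ is linear over a field of order at least $4$. Thus $H$ satisfies (a) or (c).

\textsc{Case~2}: $H$ is unitary. Then $H$ is transitive on the nonisotropic points of the unitary space. The subgroups of type $\Pa_{m/2}$, $\Sp_m(q)$ and $\GL_{m/2}(q^2)$ are split. So Lemma~\ref{LemRed}(b) and Theorem~\ref{ThmOther}(b) show that $D=\SU_m(q)$, or that $H$ normalizes $M=3.\PSU_4(3)$, $3.\M_{22}$ or $3.\Suz$. The group $M$ is transitive on $\Sigma$. If $D\ne M$, then $H$ normalizes the preimage of a maximal factor of $M/3$ whose order is divisible by $7$ (for $m=6$) or $13$ (for $m=12$). By Theorem~\ref{ThmOther}(e) and~\eqref{EqY}, $H$ would be split. So (b) holds.

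\textsc{Case~3}: neither of the above. By Lemma~\ref{LemRed}(b), $H$ normalizes one of the partners of $\N_1$ in Theorem~\ref{ThmMax}(a). The types $\Pa_m$, $\GL_m(q)$ and $\Sp_2(q)\otimes\Sp_m(q)$ are split. Hence $H$ normalizes a spin group, $\Co_1$, $\A_9$ or $2.\Omega_8^+(2)$.

Suppose that $H$ normalizes $M$, where $M$ is a spin group or $\Co_1$. If $D=M$, then (b) holds. Otherwise $H$ normalizes the preimage of a maximal factor of the simple quotient of $M$, of order divisible by $r_m$. We go through these factors in Theorem~\ref{ThmOther}.
\begin{itemize}
\item In $\Co_1$ we get $\G_2(4)$ or $3.\Suz$. Then $H$ is split or unitary.
\item In $\Omega_9(q)$ we get $\Omega_8^-(q)$, $\Sp_4(q^2)$ or $\PSL_2(17)$. The first acts as a spin group over $\F_{q^2}$, so that $H\le\Gamma_\sharp$. The second is excluded by Lemma~\ref{LemFalse}. The third has order prime to $5$, whereas $5$ divides $|\Sigma|$.
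\item In $\Omega_8^-(q^{1/2})$ we get $\Omega_4^-(q)\cong\SL_2(q^2)$. It acts on $V$ as the tensor product of its natural module with the $q^{1/2}$-twist, a $4$-dimensional orthogonal module over $\F_{q^2}$. Again $H\le\Gamma_\sharp$.
\item In $\Omega_7(q)$ the factor $\Pa_1$ makes $H$ reducible. The factors $\N_1^+$, $\N_2^\pm$ and $\Sp_2(q)\times\Sp_4(q)$ make $H$ normalize $\SL_4(q)$ or $\Sp_4(q)'$, with two natural summands on $V$, so $H$ is split. The factor $\N_1^-$ makes $H$ unitary. There remain $\Sy_9$, $\Sp_6(2)$ and $2^6{:}\A_7$, with $q=3$.
\end{itemize}

Next let $(m,q)=(4,2)$ and $H\le\A_9$. A maximal subgroup of $\A_9$ of order divisible by $5$ normalizes $\A_8$, $\A_7$, $\A_6$ or a four-group. Such a subgroup is split, so $H=\A_9$.

In the remaining cases $(m,q)=(4,3)$, and the projective image $\lh H$ has a normal subgroup $H_0$ of $2$-power index that embeds in $\Omega_8^+(2)$. Here $135$ divides $|H_0|$, and $\bfO_3(H_0)=1$ because $H$ is irreducible. If $H_0$ embedded in $(3\times\SU_4(2)){:}2$, it would therefore have residual $\SU_4(2)\cong\PSp_4(3)$, contrary to~\eqref{EqY}. By (E1), $H_0$ is $\A_9$, $\Sp_6(2)$ or $\Omega_8^+(2)$. The nontrivial projective representations of these groups in characteristic $3$ have degree at least $7$, so $D$ is absolutely irreducible. Hence $\lh H/H_0$ embeds in $\Out(H_0)$, and has order $1$ for $\Sp_6(2)$ and at most $2$ otherwise. Neither $\A_9$ nor $\Omega_8^+(2)$ has a subgroup of index $540$. So $H_0$ is transitive on the $1080$ points spanned by vectors of $\Sigma$, and (b) holds.
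\end{proof}

\begin{lemma}\label{LemN1}
Let $G,H,K$ satisfy the hypotheses of Theorem~$\ref{Main}$, with $G=HK=HL=KL$ and $K\res=\Omega_v$. Then part~\emph{(a)} or~\emph{(b)} of that theorem holds.
\end{lemma}

\begin{proof}
The group $K$ stabilizes $\langle v\rangle$, so $G$ lies in the image of $\Gamma$. Replace $H$ by its preimage in $\Gamma$, which is transitive on $\Sigma$, and apply Lemma~\ref{LemSphere}. Alternative~(b) there gives one of rows~1, 4, 6, 15, 19, 25 and~29.

In alternative~(c) we have $G=\Omega\langle\phi\rangle$ and $K=G_v$. By Lemma~\ref{LemExt}, $H$ contains a $2$-element $h$ that generates $\Aut(\F_{q^2})$. The group $\Nor_\Gamma(D)/D$ is $2\times2f$ for $\Omega(V_\sharp)$, is $(q^2+1){:}4f$ for $\SU_{m/2}(q^2)$, and is cyclic of order $2f$ for a spin group. So $X=D\langle h\rangle$ lies in one of rows~2, 3, 27, 28, 31 and~32.

Now let $D$ be of Hering type, and let $S=D^U$. Then $D=(D\cap R).S\le R{:}S$. If $S$ is in~\eqref{EqS}, we obtain row~1 or~26 when $D\ge R$, and part~(b) of the theorem otherwise. Three exceptional groups $S$ remain.

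Let $S=\A_7$, with $q=2$. Then $D=2^6{:}\A_7$ or $\A_7$. The group $D$ is transitive on fibres, and its orbits on $\Sigma$ have equal length. An element of order $7$ acts on some fibre with orbits of lengths $1$ and $7$. Hence $D$ is transitive on $\Sigma$, as in row~15.

Let $S=2^{1+4}.\A_5$ or $\SL_2(5)$, with $q=3$. Then $R=R_1\times\Cen_R(S)$, where $R_1=[R,S]$ is irreducible of order $3^5$ or $3^4$ respectively. It contains a conjugate of $R_0$, so it is transitive on each fibre. Either $D=R_1{:}S$ or $D\cong S$. We first exclude $D\cong S$.

If $D\cong2^{1+4}.\A_5$, then $\Cen_H(D)$ embeds in $\GL_2(3)$ and $\Out(D)$ is a $2$-group. This contradicts the fact that $27$ divides $|H|$.

Suppose that $D\cong\SL_2(5)$. If $H$ is irreducible, then $V$ is a sum of two copies of the natural module $\F_9^2$. The centre $\F_9$ of $\End_D(V)$ is then self-adjoint and normalized by $H$, contrary to Lemma~\ref{LemExt}. So we may assume that $H$ stabilizes $U$. Write $V=\F_9^2\oplus\F_9^2$, with $Q_\sharp(u+w)=\det(u,w)$. The group $H\cap R$ centralizes $D$, so it lies in $\Cen_R(S)$, which has order $9$ and preserves $Q_\sharp$. A Sylow $3$-subgroup of $H$ has the form $(H\cap R)\langle t\rangle$, where $t=rs$ has order $3$, $r\in R$ and $s\in S$. All its orbits on $\Sigma$ have length at least $27$.

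For $y\in W$ and $x\in U+y$ we have $Q_\sharp(x^t)=Q_\sharp(x)+\delta(y)$, where $\delta(y)=Q_\sharp(y^r)$ is quadratic over $\F_3$. Choose $y$ with $w=y^s-y\ne0$; then $s$ fixes $w$. Since $t^3=1$,
\[
0=\delta(y)+\delta(y+w)+\delta(y-w)=2\delta(w).
\]
So the Sylow subgroup stabilizes the fibre over $w$, which has $27$ elements, and preserves $Q_\sharp$ on it. But $Q_\sharp$ is not constant on this fibre, a contradiction.

Thus $D=R_1{:}S$, and $H$ stabilizes $U$. If $S=2^{1+4}.\A_5$, then $D$ is transitive on $\Sigma$, as in row~19. If $S=\SL_2(5)$, then $D$ has two orbits on $\Sigma$, and they are swapped by a $2$-element $h\in H$. After conjugating by $R$, we may assume that $h$ lies in
\[
N=\Nor_{\GL_4(3)}(S)=(\F_9^\times\circ S).2\le\SL_4(3).
\]
The quotient $N/S$ is dihedral of order $8$, and $hS$ is not a square in it. Therefore $\lh(D\langle h\rangle)$ is $3^4{:}(4\times\A_5)$ or $3^4{:}\Sy_5$, again in row~19.
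\end{proof}

\section{Proof of Theorem~\ref{Main}}

We first check that each of (a)--(c) makes $(H,K)$ a factor pair. For (a), this was done in Sections~4 and~\ref{SecSpor}; rows~15--21 are factor pairs by definition. In (b),
\[
HK\supseteq HRK\supseteq\lh(R{:}S)\,K\res=L
\]
by Lemma~\ref{LemR}. In (c), take $K\res=\Omega_v$, so that $A\res$ is a spin group. The parabolic subgroup $q^5{:}\Sp_4(q)$ of $A\res$ contains the subgroup $R_0{:}\SL_2(q^2)$ of $\Omega_6^-(q)=\SU_4(q)$. By hypothesis, $H\bfO_2(M)$ contains a conjugate of this subgroup, which is transitive on $\Sigma$. Hence $HK\supseteq H\bfO_2(M)K\supseteq L$.

Conversely, suppose that $G=HK$. We show that (a) or (b) holds. By Lemma~\ref{LemRed}(a), we may assume that
\[
G=HL=KL .
\]
Choose maximal subgroups $A\ge H$ and $B\ge K$. They are core-free, so Theorem~\ref{ThmMax} applies to them. By Lemma~\ref{LemN1}, we may assume that neither $H\res$ nor $K\res$ is $\Aut(L)$-conjugate to $\Omega_v$. The remaining cases are covered by the next four lemmas.

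\begin{lemma}\label{LemUnit}
Suppose that $m$ is even, $K$ is unitary, and $H$ stabilizes a singular point or a hyperbolic line. Then $K\res=\lh\SU_m(q)$, or $(m,q)=(4,3)$ and $K\res=2.\PSL_3(4)$. In the first case, if $(m,q)\ne(4,2)$, then $(H,K)$ tightly contains a pair in rows~\emph{11--14}.
\end{lemma}

\begin{proof}
The hyperbolic lines are the edges of a graph on the singular points, and this graph contains triangles. So a group transitive on hyperbolic lines is transitive on singular points. Hence $K$ is transitive on the isotropic points of the unitary space. The first assertion now follows from Lemma~\ref{LemRed}(b) and Theorem~\ref{ThmOther}(b), since $\PSL_3(4)$ has no proper subgroup of order divisible by $35$.

Let $H$ stabilize the singular point $\langle e\rangle$ or the hyperbolic line $E$, and let $A_1$ be the full stabilizer in $G$. Then $A_1=H(A_1\cap K)$. The group $A_1\cap K$ fixes the singular point $\F_{q^2}e/\langle e\rangle$ of $e^\perp/\langle e\rangle$, or the hyperbolic line $\F_{q^2}E\cap E^\perp$ of $E^\perp$. In either case $H$ is transitive on the singular points of this space of dimension $2m-2$.

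As $m-1$ is odd, the stabilizer of such a point is not a maximal factor of $\POm_{2m-2}^+(q)$. This follows from Theorem~\ref{ThmMax} for $m\ge6$, and from Theorem~\ref{ThmOther}(a) for $m=4$ and $q>2$. So $H\res$ induces $\Omega_{2m-2}^+(q)$. This group is irreducible on the unipotent radical of $\Pa_1$. By Theorem~\ref{ThmH1}, either $H\res=\Pa_1\res$, which is row~11, or $H\res=\Omega(E^\perp)$ for a hyperbolic line $E$. In the latter case apply Lemma~\ref{LemFrames}(b).
\end{proof}

\begin{lemma}\label{LemGen}
If $(m,q)\ne(4,2),(4,3)$, then $(H,K)$ tightly contains a pair in rows~\emph{7--14, 23} or~\emph{24}.
\end{lemma}

\begin{proof}
We may assume that $r_{2m-2}$ divides $|K|$. Then, up to $\Aut(L)$, the group $B$ has type $\N_1$, $\N_2^-$ or $\GU_m(q)$. We begin by eliminating $\N_1$ on both sides.

Suppose that $B=\N_1$, and put $K_0=K\cap B\res$. By Lemma~\ref{LemRed}(c) and Theorem~\ref{ThmOther}(c), $K_0$ lies in one of
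\[
\N_1^-,\qquad \Sp_{2a}(q^b).b\ \ (ab=m-1),\qquad \G_2(q)\ \ (m=4),\qquad \PSL_2(17)\ \ (m=5,\ q=2).
\]
Put $s=r_{2m-4}$, or $s=27$ if $(m,q)=(5,2)$. None of the last three groups has order divisible by $s$. On the other hand, $s$ divides $|G:A|$ unless $A$ has type $\GO_m^+(q^2)$. For that type, $G\le L\langle\phi\rangle$, $m$ is even, and $|G:A|_2=q^{m^2/2}/4$. The second group then has $b\ge3$ and gives $|K|_2\le fq^{(m-1)^2/3}$. The third has $q=4$ and gives $|K|_2\le2^{13}$. Both bounds are less than $|G:A|_2$.

So $K_0\le\N_1^-$. The elements of order $r_{2m-2}$ in $K$ therefore all have the same fixed space, an anisotropic line, and $K$ stabilizes it. We may thus choose $B$ of type $\N_2^-$ instead.

Suppose next that $A=\N_1$. Then $B$ has type $\GU_m(q)$ with $m$ even, and $r_{m-1}r_{2m-4}$ divides $|G:B|$. The only group in Theorem~\ref{ThmOther}(c), for $n=m-1$, whose order is divisible by both primes is $\N_1^+$. So the elements of order $r_{m-1}$ in $H$ have a common fixed space, a hyperbolic line, which $H$ stabilizes.

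Using triality when $m=4$, we are left with three cases.

\textsc{Case~1}: $K$ is unitary, and $H$ stabilizes a singular point or a hyperbolic line. This is Lemma~\ref{LemUnit}.

\textsc{Case~2}: $m\ge5$, $B=G_E$ with $E$ anisotropic, and $A$ stabilizes $U$ or $\{U,W\}$. Let $E_U$ and $E_W$ be the projections of $E$ to $U$ and $W$. We have $B=(A\cap B)K$. The group $A\cap B$ fixes the maximal totally singular subspace $U\cap E^\perp$ of $E^\perp$, or the anisotropic line $(E_U+E_W)\cap E^\perp$. Neither stabilizer lies in a group listed in Theorem~\ref{ThmOther}(d). Hence $K\ge\Omega(E^\perp)$.

The group $H$ is transitive on anisotropic lines. It is therefore transitive on the lines $(E+U)/U$ of $V/U$, or on the decompositions $U=E_U\oplus(U\cap E^\perp)$, each taken together with its dual in $W$. By Theorem~\ref{ThmOther}(a), $H\res$ induces $\SL_m(q)$ on $U$. Since $T$ is irreducible on $R$, Theorem~\ref{ThmH1} shows that $H\res$ is conjugate to $\lh(R{:}T)$ or $\lh T$. The first is row~7, and the second is covered by Lemma~\ref{LemFrames}(a).

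\textsc{Case~3}: $m=4$, $q\in\{4,16\}$, $B=\N_2^-$, and $A\res=\Omega_8^-(q^{1/2})$. Here $r_3r_4$ divides $|H|$, and $r_4r_6$ divides $|K|$. No maximal factor of $\Omega_8^-(q^{1/2})$ has order divisible by $r_3r_4$, and none of $B\res\cong\PSU_4(q)$ has order divisible by $r_4r_6$. By Lemma~\ref{LemRed}(c), $H\ge A\res$ and $K\ge B\res$. Now apply Lemma~\ref{LemOct}.
\end{proof}

\begin{lemma}
If $L=\Omega_8^+(2)$, then $(H,K)$ tightly contains a pair in rows~\emph{11--13, 16} or~\emph{18}.
\end{lemma}

\begin{proof}
Suppose that $A\cap L=(\A_5\times\A_5){:}2^2$. Then $G=L$, and $K$ is a proper subgroup of $\Sp_6(2)$ of order divisible by $|L:A|=12096$. So $K=\G_2(2)$ has order $12096$, and $H=A$ has two nonsolvable composition factors, contrary to hypothesis. Hence $|H|_5=|K|_5=5$, and the two factors have different types. The group $G=HL=KL$ fixes both types, so $G=L$.

Assume first that neither factor is $\A_9$. Take $H$ to have natural type and order divisible by $7$. By (E2), $H$ stabilizes a singular point or a hyperbolic line, and $|H|_3=9$. Then $135$ divides $|K|$, so $K$ is unitary by (E1). Lemma~\ref{LemUnit} gives $K\ge\SU_4(2)$. Since $|L:\GaU_4(2)|=1120$ divides $|H|$, we have $H\res\ne\A_7$. Lemmas~\ref{LemTwo}(b) and~\ref{LemFrames}(b) now give one of rows~11--13 and~16.

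Now let $K$ be the natural $\A_9$, so that $960$ divides $|H|$. By Theorem~\ref{ThmMax} and (E3), there are three possibilities.

If $H\res=\SU_4(2)$, then Lemma~\ref{LemTwo} gives row~16.

If $H\res=\A_8$ and $H\le\Sy_8$, then $\A_8$ is transitive on the $960$ cosets of $K$. Otherwise it would contain a point stabilizer of $\Sy_8$, of order $42$, and $\A_8$ has no subgroup of that order. This is row~18.

Otherwise $H$ lies in a parabolic subgroup. As its type is not natural, we may assume that $H\le R{:}T$. The nine vectors of weight $8$ are singular and pairwise non-perpendicular. Counting incidences shows that each totally singular $4$-space contains exactly one of them. So $K_U$ fixes a nonzero vector of $U$. Since $R{:}T=HK_U$, the group $H$ is transitive on $U\setminus\{0\}$. By Theorem~\ref{ThmHer}, $H\res$ induces on $U$ a group $S=\SL_2(4)$, $\A_6$, $\A_7$ or $\A_8$.

View $R$ as the heart of the permutation module for $T\cong\A_8$, in which $S$ moves $5$, $6$, $7$ or $8$ letters. Each $S$-submodule of $R$ contains $[R,S]$ or lies in $\Cen_R(S)$, and the latter has order $4$, $2$, $1$ or $1$ respectively. If $H\cap R\le\Cen_R(S)$, then $|H|_2\le32$ unless $H=\A_8$, which is in row~18. In the other case $H\res=[R,S]{:}S$ is $2^4{:}\A_5$, $2^5{:}\A_6$, $2^6{:}\A_7$ or $2^6{:}\A_8$. Each of these contains the regular subgroup of Lemma~\ref{LemTwo}(a), and we have row~18 again.
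\end{proof}

\begin{lemma}
If $L=\POm_8^+(3)$, then $(H,K)$ tightly contains a pair in row~\emph{11, 20} or~\emph{21}.
\end{lemma}

\begin{proof}
Here $|L|=2^{12}\cdot3^{12}\cdot5^2\cdot7\cdot13$. Assume that $13$ divides $|H|$. Then $A\cap L$ is $\Omega_7(3)$, a parabolic subgroup, or of type $\GL_4(3)$. Its class is not invariant under triality, so $G/L$ is a $2$-group.

The maximal subgroups of order divisible by $13$ are $\G_2(3)$, $\PSL_4(3){:}2$ and $3^{3+3}{:}\SL_3(3)$ in $\Omega_7(3)$, and $3^3{:}\SL_3(3)$ in $\PSL_4(3)$. Hence, up to $\Aut(L)$, the group $H_0=\bfO^2(H)$ lies in $\G_2(3)$, or lies in $\Pa_{3,4}\res=3^{3+6}{:}\SL_3(3)$, or involves $\PSL_4(3)$ and lies in $\Pa_1$.

\textsc{Case~1}: $H_0$ does not involve $\PSL_4(3)$. Then $25$ divides $|K|$, so $B\cap L=\Omega_8^+(2)$ and $|G:B|=3^7\cdot13$. This excludes $H_0\le\G_2(3)$. Thus $7$ also divides $|K|$, and $K\res=\Omega_8^+(2)$.

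The proper subgroups of $\SL_3(3)$ are solvable, and its composition factors on $3^{3+6}$ are natural or dual modules. So $H_0=H\res=P.\SL_3(3)$, with $|P|=3^6$ or $3^9$. The group $P$ contains the Frattini subgroup $3^3$ of $3^{3+6}$, and the extension splits by Theorem~\ref{ThmH1}. Since $|G:B|$ is odd and $H/H_0$ is a $2$-group, $H_0$ is transitive on the cosets of $B$. This is row~21.

\textsc{Case~2}: $H_0$ involves $\PSL_4(3)$. By Theorem~\ref{ThmH1}, $H\res$ is $\Pa_1[L]=3^6{:}\PSL_4(3)$, or is $\Omega(E^\perp)$ with $E$ hyperbolic. So $K$ is transitive on the $1120$ singular points. In particular, $K$ is irreducible and $35$ divides $|K|$.

Suppose that $K$ is unitary. By Lemma~\ref{LemUnit} we may assume that $K\res=2.\PSL_3(4)$. Then $|K|_3=9$, which forces $H\res=\Pa_1[L]$. To obtain row~20, we must show that $K\res$ is transitive on singular points.

The preimage $C=4.\PSL_3(4)$ of $K\res$ in $\SU_4(3)$ is transitive on the $280$ isotropic points, with stabilizer $4.(3^2{:}\mathrm{Q}_8)$. If $C$ is intransitive on nonzero isotropic vectors, then the stabilizer of such a vector is a subgroup $3^2{:}\mathrm{Q}_8$ of $3^{1+4}{:}\SU_2(3)$. Its normal subgroup $3^2$ maps onto a $\mathrm{Q}_8$-invariant $\F_3$-subspace of dimension $2$ in $3^{1+4}/3=\F_9^2$. These subspaces are the $\F_9$-multiples of $\F_3^2$, and the commutator form is nonzero on each of them. This is impossible, as $3^2$ is abelian.

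Suppose finally that $K$ is not unitary. Then $B\cap L$ is $\Omega_7(3)$, $\Omega_8^+(2)$ or $2^6{:}\A_8$. The maximal subgroups of $\Omega_7(3)$ of order divisible by $35$ are $\N_1^-$, $\Sy_9$, $\Sp_6(2)$ and $2^6{:}\A_7$. The first is excluded: as in Lemma~\ref{LemGen}, it would place $K$ in a triality image of $\N_2^-$, and so make $K$ reducible or unitary. Up to $\Aut(L)$, the residuals of the other three and of $2^6{:}\A_8$ come from the reflection subgroups of types $A_8$, $E_7$, $D_7$ and $D_8$ in $W(E_8)$. So in all cases $\bfO^2(K)$ lies in a subgroup $M\cong\Omega_8^+(2)$ of $L$. In particular $|K|_3\le3^5$, and therefore $H\res=\Pa_1[L]$.

By Theorem~\ref{ThmExist}, $M$ is transitive on singular points. A point stabilizer has index $1120$ in $M$, so it has shape $(3\times\SU_4(2)){:}2$. If $K\res=M$, we have row~21. Otherwise $K\res=\bfO^2(K)$ is one of the groups in (E2). It is not $\A_7$: the only nontrivial irreducible $\F_3[2.\A_7]$-module of dimension dividing $8$ is the $4$-dimensional unitary module over $\F_9$, and $K$ is not unitary. Since $|K|_5=5$, the elements of order $5$ in $K$ fix no singular point. So $K\res$ and the point stabilizer have different types in $M$. By Lemma~\ref{LemTwo}(b), $K\res$ is transitive on singular points, and we have row~20.
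\end{proof}

This completes the proof of Theorem~\ref{Main}.

\end{document}
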